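\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ootimes}{\mathbin{\text{\textcircled{$\scriptstyle\otimes$}}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\ttau}{\tilde{\tau}}

\begin{document}

\title[Tensor $2$-product for $\mathfrak{sl}_2$: a short proof]
{Tensor $2$-Product for $\mathfrak{sl}_2$: A Short Proof of the Commutator Relation}
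\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMillan constructed a tensor $2$-product $\mathcal{L}(1)\ootimes\mathcal{V}$ for
$2$-representations of the positive half of $\mathfrak{sl}_2$. He then proved that
it carries an action of the full $2$-category $\mathcal{U}$ whenever $\mathcal{V}$
does. We give a short proof of this second theorem. An idempotent ideal in the
algebra of the product cuts each commutator map into four pieces. Two of the pieces
are identity maps, and the other two reduce to commutator maps of $\mathcal{V}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The $2$-representations of $\mathfrak{sl}_2$, as developed in \cite{CR,La,Ro},
have no obvious tensor product, although the program of Crane and Frenkel \cite{CF}
calls for one. Webster \cite{We} categorified tensor products of simple
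representations by diagram algebras, and Losev and Webster \cite{LW} characterized
these categories by axioms. McMillan \cite{M1}, following a proposal of Rouquier,
built a product $\mathcal{L}(1)\ootimes\mathcal{V}$ for the positive half
$\mathcal{U}^+$. Here $\mathcal{L}(1)$ categorifies the fundamental representation,
and $\mathcal{V}$ is given by an algebra and a bimodule. Ebert and Rouquier
\cite{ER} have since related the product with the regular $2$-representation to
Webster's category (see the account in \cite[\S1.2]{M1}).

In \cite{M2}, McMillan proved that his product inherits an action of the full
$2$-category $\mathcal{U}$. The difficulty is to show that certain commutator maps
$\tilde\rho_\lambda$ are invertible. His proof, the only one we know of, finds
explicit models for the bimodules $\tF$, $\tE\tF$ and $\tF\tE$, computes every
matrix entry of $\tilde\rho_\lambda$ in these models, and row-reduces the result.
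Our aim is to avoid nearly all of that computation.

We filter $\tilde\rho_\lambda$ by an idempotent ideal. This is the standard method
for stratified algebras \cite{CPS}, and the filtrations we find are analogues of
those that appear as an axiom in \cite[\S3.2, (TPC3)]{LW}. In that paper the
commutator relation is assumed, whereas here the filtrations are used to prove it.
Our treatment of the first of the four pieces is essentially McMillan's treatment of
his upper left matrix entry, and the nil Hecke calculation for the last piece also
occurs within \cite[\S5.2]{M2}. We do not use a Grothendieck group criterion such as
\cite[Thm.~5.27]{Ro}, nor the second adjunction.

\subsection{Result}

Let $k$ be a field. The terms in the following statement are recalled in \S2.

\begin{thm*}[Main result, due to McMillan \cite{M2}]
Let $(A,E,x,\tau)$ be a $2$-representation $\mathcal{V}$ of $\mathcal{U}^+$ with a
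weight decomposition, and put $F=\Hom_A({}_AE,A)$. Assume:
\begin{itemize}
\item ${}_AE$ is finitely generated and projective,
\item $E^n$ is free over $k[x_1,\dots,x_n]$ for all $n$,
\item $E$ and $F$ are locally nilpotent,
\item the commutator maps $\rho_\lambda$ are invertible for all
$\lambda\in\mathbb{Z}$.
\end{itemize}
Let $(C,\tE,\tilde x,\ttau)$ be the product $\mathcal{L}(1)\ootimes\mathcal{V}$ of
\cite{M1}, and put $\tF=\Hom_C({}_C\tE,C)$. Then:
\begin{itemize}
\item ${}_C\tE$ is finitely generated and projective,\footnote{The statement in
\cite{M2} prints ${}_A\tE$ here. The adjunction asserted there, and \S2.4 of that
paper, show that ${}_C\tE$ is meant.} so duality gives an adjunction
$(\tE\otimes_C-,\tF\otimes_C-)$ with unit $\tilde\eta$ and counit $\tilde\ve$,
\item $\tE$ and $\tF$ are locally nilpotent,
\item the commutator maps $\tilde\rho_\lambda$ are invertible for all
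$\lambda\in\mathbb{Z}$.
\end{itemize}
Thus $(C,\tE,\tF,\tilde x,\ttau,\tilde\eta,\tilde\ve)$ is an integrable
$2$-representation of $\mathcal{U}$.
\end{thm*}

From \cite{M1} we take only the construction of the $2$-representation
$(C,\tE,\tilde x,\ttau)$ of $\mathcal{U}^+$, in the explicit form stated in
\S\ref{ss:product}. The freeness hypothesis enters only through that construction.
No result of \cite{M2} is used. Projectivity and nilpotence of $\tE$ were already
shown in \cite{M1}, but we include proofs since they take a few lines.

The argument can be summarized in one table. Write $R=A[y]$, and extend $E$ and $F$
to $R$. The main component $\tilde\sigma:\tE\tF\to\tF\tE$ of $\tilde\rho_\lambda$
has four graded pieces, and on generators they are:
\begin{equation}\label{eq:table}
\begin{pmatrix}
EF\xrightarrow{\ \binom{\ve}{\sigma}\ }R\oplus FE & \quad E\xrightarrow{\ 1\ }E\\[6pt]
F\xrightarrow{\ 1\ }F & \quad R\oplus EF\xrightarrow{\ (\eta,\ \sigma)\ }FE
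\end{pmatrix}.
\end{equation}
This lifts the calculation of $[e\otimes1+1\otimes e,\ f\otimes1+1\otimes f]$, in
which the mixed terms cancel. The extra $\ve$ and $\eta$ on the diagonal account for
the weights $\mp1$ of $\mathcal{L}(1)$.

\subsection{Outline summary}

\begin{itemize}
\item In \S2 we recall the commutator maps and the formulas that define the product.
\item In \S3 we show that a bimodule map with filtered target is invertible if its
four graded pieces are.
\item In \S4 we show that $\tF$ exists as an adjoint and preserves filtered modules.
Integrability follows.
\item In \S5 we verify the table \eqref{eq:table} and deduce that
$\tilde\rho_\lambda$ is invertible.
\end{itemize}

\section{Background: commutator maps and the $2$-product}

\subsection{$2$-Representations of $\mathcal{U}$}\label{ss:reps}

Juxtaposition of bimodules denotes their tensor product. A $2$-representation of
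$\mathcal{U}^+$ consists of a $k$-algebra $A$, a bimodule $E$, and bimodule maps
$x\in\End(E)$ and $\tau\in\End(E^2)$. These satisfy the braid relation on $E^3$ and
\begin{equation}\label{eq:hecke}
\tau^2=0,\qquad \tau x_1=x_2\tau+1,\qquad x_1\tau=\tau x_2+1,
\end{equation}
where $x_i$ is $x$ acting on the $i$-th factor from the right. A weight
decomposition is a decomposition $A=\prod_{\lambda\in\mathbb{Z}}A_\lambda$ whose
central idempotents $1_\lambda$ satisfy $1_{\lambda+2}a=a1_\lambda$ for $a\in E$.

Suppose that ${}_AE$ is finitely generated and projective. Then $F=\Hom_A({}_AE,A)$
is projective as a right module, and we identify $FN$ with $\Hom_A(E,N)$ for every
left module $N$. An underscore marks the argument of a map, so that $f\otimes n$
becomes $f(\_)n$. The counit, the unit, and the map
$\sigma=FE\ve\circ F\tau F\circ\eta EF$ are then
\begin{equation}\label{eq:sigma}
\ve(a\otimes f)=f(a),\qquad \eta(1)=\id_E,\qquad
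\sigma(a\otimes f)=Ef\circ\tau(\_\otimes a).
\end{equation}
Put $\ve_i=\ve\circ x^iF$ and $\eta_i=Fx^i\circ\eta$. The \emph{commutator maps} are
\begin{align*}
\rho_\lambda&=(\sigma,\ve_0,\dots,\ve_{\lambda-1})^{T}:
EF1_\lambda\to(FE\oplus A^{\oplus\lambda})1_\lambda &&(\lambda\ge0),\\
\rho_\lambda&=(\sigma,\eta_0,\dots,\eta_{-\lambda-1}):
(EF\oplus A^{\oplus-\lambda})1_\lambda\to FE1_\lambda &&(\lambda\le0).
\end{align*}
The data form a $2$-representation of $\mathcal{U}$ when all $\rho_\lambda$ are
invertible \cite[\S4.1.3]{Ro}. It is \emph{integrable} when $E$ and $F$ are locally
nilpotent, meaning that each module is killed by a power of $E$ and by a power of
$F$. One may also ask this only of modules having a single weight. Our proof covers
both conventions.

\subsection{Conventions}\label{ss:conv}

Let $R=A[y]$. From now on $E$ and $F$ denote the $(R,R)$-bimodules $E[y]$ and
$F[y]$, and $\Hom$ without a subscript refers to left $R$-linear maps. Extending
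scalars preserves the invertibility of $\rho_\lambda$.

Put $z=x-y$ and $z_i=x_i-y$. (The $z_i$ are called $y_i$ in \cite{M1,M2}.) They
satisfy \eqref{eq:hecke} in place of the $x_i$. Each $z_i$ is a polynomial in $y$
with leading coefficient $-1$. It therefore acts injectively on $E^n$, and also, by
precomposition, on $\Hom(E^n,R)$.

Using $z^i$ instead of $x^i$ in $\ve_i$ and $\eta_i$ changes $\rho_\lambda$ by a
unitriangular matrix over $k[y]$, so it does not affect invertibility. \emph{We make
this substitution from now on.} In the product $y$ will again be central, and we
likewise form $\tilde\ve_i$, $\tilde\eta_i$ and $\tilde\rho_\lambda$ with
$\tz=\tilde x-y$.

\subsection{The $2$-product for $\mathcal{U}^+$}\label{ss:product}

This subsection restates the construction in \cite[\S\S3--4]{M1}. The same formulas
are collected in \cite[\S2.6]{M2}.

McMillan defines a functor $E'$ on complexes of left modules over
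$B=\left(\begin{smallmatrix}R&E/zE\\0&R\end{smallmatrix}\right)$. Let $X_1$ be the
first column of $B$, let $X_2=E'X_1$, and let $X=X_1\oplus X_2$. With morphisms
taken in the homotopy category, one has
\[
C=\End_B(X)^{\mathrm{op}},\qquad \tE=\Hom_B(X,E'X),\qquad
\tE^2=\tE\otimes_C\tE\cong\Hom_B(X,E'^2X).
\]
For $c,c'\in C$ and $u,v\in\tE$, the products are
\begin{equation}\label{eq:compose}
cc'=c'\circ c,\qquad c\,v\,c'=E'(c')\circ v\circ c,\qquad u\otimes v=E'(v)\circ u.
\end{equation}
Let $e_1,e_2\in C$ be the projections onto $X_1,X_2$.

Only two terms of a complex $Y=E'^nX_1$ will matter. These are the degree $1$ term
$Y^b$ of its bottom row and the degree $0$ term $Y^t$ of its top row. We have
$(X_1^b,X_1^t)=(0,R)$, and \cite[Lemma~3.3]{M1} gives
\begin{equation}\label{eq:Eprime}
(E'Y)^b=Y^t\oplus EY^b,\qquad (E'Y)^t=EY^t,
\end{equation}
naturally in $Y$. In particular $(X_2^b,X_2^t)=(R,E)$. A morphism $g$ out of $X_1$
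is recorded by the element $g^t(1)$, and a morphism out of $X_2$ by the pair
$(g^b(1),g^t)$. In these coordinates the components $e_i(-)e_j$ are
\[
C=\begin{pmatrix}R&zE\\F&G_1\end{pmatrix},\quad
\tE=\begin{pmatrix}zE&z_1z_2E^2\\G_1&G_2\end{pmatrix},\quad
\tE^2=\begin{pmatrix}z_1z_2E^2&z_1z_2z_3E^3\\G_2&G_3\end{pmatrix}.
\]
The $G_n$ are described in \cite[Props.~3.18, 3.20, 3.22, 3.27, 3.28]{M1}:
\begin{itemize}
\item $G_1$ consists of the pairs $(\theta,\varphi)$ with
$\varphi=\_\,\theta+z\varphi_1$. Here $\theta\in R$ and $\varphi_1\in FE$ are
arbitrary.
\item $G_2$ consists of the triples $(a_1,a_2,\xi)$ with
\[
a_1=a_2+za',\qquad \xi=\_\otimes a_1+z_2\tau(\_\otimes a_2)+z_1z_2\xi'.
\]
Here $a',a_2\in E$ and $\xi'\in FE^2$ are arbitrary.
\item $G_3$ consists of certain tuples $(w_1,w_2,w_3,\chi)$ with $w_i\in E^2$ and
$\chi\in FE^3$. We need only that $w_1-w_2=z_2w'$ and $w_2-w_3=z_1w''$ for some
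$w',w''\in E^2$.
\end{itemize}
The elements $\varphi_1,a',\xi',w',w''$ are unique because the $z_i$ are injective.

The bimodule maps $\tilde x$ and $\ttau$ satisfy the nil affine Hecke relations, by
the main theorem of \cite{M1}. On top rows they act by $x$ on the leftmost factor
and by $\tau$ on the two leftmost factors, respectively. On bottom rows,
$\tz=\tilde x-y$ and $\ttau$ are given by
\begin{gather}
\tz(\theta,\varphi)=(0,z\varphi),\qquad
\tz(a_1,a_2,\xi)=(0,za_2,z_2\xi),\label{eq:z}\\
\ttau(a_1,a_2,\xi)=(a',a',\tau\xi),\qquad
\ttau(w_1,w_2,w_3,\chi)=(w',w',\tau w_3,\tau E\circ\chi).\label{eq:tau}
\end{gather}
We let $R$ act on $e_2$-components through $r\mapsto(r,\_\,r)\in e_2Ce_2$. The
weight idempotents of $C$ are
$\tilde1_\lambda=1_{\lambda+1}e_1+1_{\lambda-1}e_2$ \cite[Prop.~4.26]{M1}.

The following products can be read off from \eqref{eq:compose} and
\eqref{eq:Eprime}. In them $f\in F=e_2Ce_1$ and $za\in zE=e_1Ce_2$. The element $m$
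lies in the top row of $C$ or $\tE$ in \eqref{eq:p1}, and in $e_1\tE e_2$ in
\eqref{eq:p6}.
\begin{align}
f\cdot m&=(0,\ f(\_)m),\label{eq:p1}\\
(\theta,\varphi)\cdot za&=(\theta za,\ 0,\ \varphi(\_)\otimes za),\label{eq:p2}\\
(a_1,a_2,\xi)\cdot f&=(f(a_1),\ Ef\circ\xi),\label{eq:p3}\\
(a_1,a_2,\xi)\cdot(\theta,\varphi)&=(\varphi(a_1),\ a_2\theta,\ E\varphi\circ\xi),
\label{eq:p4}\\
(a_1,a_2,\xi)\otimes(b_1,b_2,\zeta)&=
(\zeta(a_1),\ a_2\otimes b_1,\ a_2\otimes b_2,\ E\zeta\circ\xi),\label{eq:p5}\\
(\theta,\varphi)\otimes m&=(\theta m,\ 0,\ 0,\ \varphi(\_)\otimes m).\label{eq:p6}
\end{align}

Let $\one\in e_2\tE e_1$ be the identity map $X_2\to E'X_1$. Then $c\mapsto c\one$
identifies $Ce_2$ with $\tE e_1$, and $v\mapsto v\otimes\one$ identifies $\tE e_2$
with $\tE^2e_1$. The elements of $e_1\tE e_1$ are the $za\one$ with $a\in E$. Since
$zb\one\cdot za=z_1z_2(b\otimes a)$, we have
\begin{equation}\label{eq:top}
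e_1\tE=e_1\tE e_1\cdot C.
\end{equation}

\section{Filtered bimodules}

Let $J=Ce_1C$. For a left $C$-module $M$ and a right $C$-module $N$, consider the
action maps
\[
\mu:F\otimes_Re_1M\to e_2M,\qquad \mu:Ne_1\otimes_RzE\to Ne_2.
\]
Their cokernels are $\overline M:=M/JM$ and $N/NJ$.

\begin{defn}
A left or right $C$-module is \emph{filtered} if its map $\mu$ is injective. A
$(C,C)$-bimodule $M$ is \emph{filtered} if it is filtered as a left module and the
right modules $e_1M$ and $\overline M$ are filtered. The \emph{graded pieces}
$\gr_{ij}M$ of any bimodule $M$ are the entries of
\[
\gr M=\begin{pmatrix}e_1Me_1&e_1M/e_1MJ\\[2pt]
\overline Me_1&\overline M/\overline MJ\end{pmatrix}.
\]
\end{defn}

Finite direct sums and direct summands of filtered bimodules are filtered.

\begin{lem}\label{lem:five}
Let $h:M\to N$ be a map of $(C,C)$-bimodules with $N$ filtered. If the four maps
$\gr_{ij}h$ are bijective, then so is $h$.
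\end{lem}

\begin{proof}
First let $h:M\to N$ be a map of left modules, with $N$ filtered and with $e_1h$ and
$\overline h$ bijective. Then $h$ maps the first exact sequence below to the second:
\[
Fe_1M\to e_2M\to\overline M\to0,\qquad 0\to Fe_1N\to e_2N\to\overline N\to0.
\]
The outer two maps are bijective, so $e_2h$ is bijective by the snake lemma. The
same argument works for right modules. For a bimodule map, apply the right-hand
version to $e_1h$ and to $\overline h$, and then the left-hand version to $h$.
\end{proof}

Put $Q=\tE/J\tE$ and $W=\{(a_1,a_2)\in E\oplus E: a_1-a_2\in zE\}$. Each of the
pairs $(a_1,a')$ and $(a_2,a')$ identifies $W$ with $E\oplus E$. Write $q$ for the
coordinate $a_2$, on $W$ or on $G_2$.

\begin{lem}\label{lem:CE}\leavevmode
\begin{enumerate}
\item[(a)] The bimodule $C$ is filtered, $\theta$ identifies $C/J$ with $R$, and
$\gr C=\left(\begin{smallmatrix}R&0\\0&R\end{smallmatrix}\right)$.
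\item[(b)] The left module $\tE$ is filtered. The coordinates $\theta$ and
$(a_1,a_2)$ identify $Qe_1$ with $R$ and $Qe_2$ with $W$.
\item[(c)] The right modules $e_2\tE$ and $Q$ are filtered, and $q$ identifies the
quotient of either one by $J$ with $E$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:p1}, the left action map takes
$F\otimes_Rz_1\cdots z_nE^n=z_1\cdots z_nFE^n$ bijectively onto the elements of
$G_n$ with zero bottom component, for $n=1,2$. It also takes $F\otimes_RR$
bijectively onto $e_2Ce_1$. This proves (b) and the assertions in (a) about the left
action. For the right action in (a), note that $\mu$ is bijective for $e_1C$ and
that $\overline Ce_1=0$.

For (c), use the coordinates $(\theta,\varphi_1)$ on $G_1$ and $(a',a_2,\xi')$ on
$G_2$. Then \eqref{eq:p2} reads
$(\theta,\varphi_1)\otimes za\mapsto(\theta a,0,\varphi_1\otimes a)$. This is a
bijection onto $\ker q$. It remains so when $\varphi_1$ and $\xi'$ are deleted,
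which gives the case of $Q$.
\end{proof}

We also need the split exact sequence of $(R,R)$-bimodules
\begin{equation}\label{eq:kappa}
0\to E\xrightarrow{\ \kappa\ }W\xrightarrow{\ a_1\ }E\to0,\qquad \kappa(b)=(0,-zb).
\end{equation}
The coordinate $a'$ is a left inverse of $\kappa$.

\section{Adjunction}

Choose $f_j\in F$ and $b_j\in E$, for $1\le j\le n$, with
$\sum_jf_j(\_)b_j=\id_E$. Define a map of left $C$-modules
\[
\alpha:\tE e_2\to(\tE e_1)^{\oplus n}=(Ce_2)^{\oplus n},\qquad v\mapsto(vf_j)_j.
\]

\begin{lem}\label{lem:proj}
The map $(\alpha,\alpha\ttau):\tE e_2\to(Ce_2)^{\oplus2n}$ is split injective. Hence
${}_C\tE=Ce_2\oplus\tE e_2$ is finitely generated and projective.
\end{lem}

\begin{proof}
By \eqref{eq:z} and \eqref{eq:p1}, $\tz\one=(0,z)=\sum_jf_j\cdot zb_j\one$. So
$\tz_1=\tE\tz$ acts on $\tE^2e_1=\tE e_2$ by $v\mapsto\sum_j(vf_j)\cdot zb_j$, and
this map factors through $\alpha$. The relations \eqref{eq:hecke} give
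$\ttau=\ttau\tz_1\ttau$, and therefore
$1=\ttau\tz_1-\tz_2\ttau\tz_1\ttau$. Thus the identity factors through
$(\alpha,\alpha\ttau)$.
\end{proof}

It follows that $\tF M=\Hom_C(\tE,M)$ for all left modules $M$. This functor is
exact and right adjoint to $\tE\otimes_C-$. Evaluation at $\one$ gives
\begin{equation}\label{eq:topF}
e_1\tF M=\Hom_C(\tE e_1,M)\cong e_2M.
\end{equation}
For $c\in e_2C$, let $\phi_c\in e_1\tF$ be the element with $\phi_c(\one)=c$.

\begin{lem}\label{lem:col}
The map $\mu$ is bijective for the left module $\tF e_1$.
\end{lem}

\begin{proof}
An element of $Ce_1$ is determined by its top component. For $f',f\in F$, the map
$\mu(f'\otimes\phi_f):\tE e_2\to Ce_1$ sends $v$ to $\phi_f(vf')$, whose top
component is $f\circ Ef'\circ v^t$. By duality, $f'\otimes f\mapsto f\circ Ef'$
identifies $F^2$ with $\Hom(E^2,R)$. So we must show that each
$\phi\in\Hom_C(\tE e_2,Ce_1)$ has the form $v\mapsto h\circ v^t$ for a unique
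$h\in\Hom(E^2,R)$.

By Lemma~\ref{lem:proj}, $\phi$ is a sum of maps $v\mapsto\phi_f(vf_j)$ and
$v\mapsto\phi_f(\ttau(v)f_j)$. These have the required form, with $h=f\circ Ef_j$
and $h=f\circ Ef_j\circ\tau$ respectively. Moreover, the restriction of $\phi$ to
$e_1\tE e_2=z_1z_2E^2$ determines $h\circ z_1z_2$, and this determines $h$ by
\S\ref{ss:conv}.
\end{proof}

\begin{prop}\label{prop:F}
If $M$ is a filtered left module, then so is $\tF M$, and there is a natural
isomorphism
\[
\overline{\tF M}\xrightarrow{\ \sim\ }\Hom(E,\overline M)=F\overline M,\qquad
h\mapsto\overline h\circ\kappa.
\]
Here $\overline h:Q\to\overline M$ is the map induced by $h:\tE\to M$.
\end{prop}

\begin{proof}
Since $M$ is filtered, $0\to Ce_1\otimes_Re_1M\to M\to\overline M\to0$ is exact.
Applying $\tF$ gives an exact sequence
\[
0\to\tF e_1\otimes_Re_1M\to\tF M\to\Hom(Q,\overline M)\to0.
\]
On the first term $\mu$ is bijective, by Lemma~\ref{lem:col}. On the last term,
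\eqref{eq:p3} shows that $\mu$ is the map
$\Hom(E,\overline M)\to\Hom(W,\overline M)$ of precomposition with $a_1$. By
\eqref{eq:kappa} this map is injective, and restriction along $\kappa$ identifies
its cokernel with $\Hom(E,\overline M)$. The source and target of $\mu$ are exact
functors of the module, so the snake lemma finishes the proof.
\end{proof}

\begin{cor}\label{cor:nil}
If $E$ and $F$ are locally nilpotent, then so are $\tE$ and $\tF$.
\end{cor}

\begin{proof}
Let $M$ be a filtered left module. By \eqref{eq:top} and Lemma~\ref{lem:CE}(c),
there are exact sequences
\[
Ee_1M\to e_1\tE M\to0,\qquad e_1M\to\overline{\tE M}\to E\overline M\to0.
\]
These hold for every left module, filtered or not. By induction, $e_1\tE^nM$ and
$\overline{\tE^nM}$ are iterated extensions of quotients of $E^ne_1M$,
$E^{n-1}e_1M$ and $E^n\overline M$. Similarly, Proposition~\ref{prop:F} and
\eqref{eq:topF} give
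\[
\overline{\tF M}\cong F\overline M,\qquad
0\to Fe_1M\to e_1\tF M\to\overline M\to0,
\]
with $\tF M$ again filtered. So $e_1\tF^nM$ and $\overline{\tF^nM}$ are iterated
extensions of $F^ne_1M$, $F^{n-1}\overline M$ and $F^n\overline M$.

A module $N$ with $e_1N=0=\overline N$ is zero. Taking $M=C$, we conclude that
$\tE^n=\tF^n=0$ for large $n$. For the convention with a single weight, take
$M=C\tilde1_\lambda$. Then $e_1M$ and $\overline M$ have weights $\lambda+1$ and
$\lambda-1$, and the same reasoning applies.
\end{proof}

\section{Isomorphisms $\tilde\rho_\lambda$}

\subsection{The products $\tF\tE$ and $\tE\tF$}

We need coordinates on the graded pieces of $\tF\tE=\End_C({}_C\tE)$. For those of
$\tE\tF$, generators are enough.

\begin{lem}\label{lem:FE}
The bimodule $\tF\tE$ is filtered, and
\[
\gr(\tF\tE)\cong\begin{pmatrix}R\oplus FE&E\\F&FE\end{pmatrix}.
\]
The coordinates of an endomorphism $h$ in the four pieces are, in the same
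arrangement,
\[
\begin{pmatrix}
(\theta,\varphi_1)\text{ of }h(\one)&\quad q(h(\one))\\[2pt]
\overline h\circ\kappa&\quad q\circ\overline h\circ\kappa
\end{pmatrix}.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:topF} and Proposition~\ref{prop:F} to $M=\tE$. They show that
$\tF\tE$ is filtered on the left, and that $e_1\tF\tE\cong e_2\tE$ and
$\overline{\tF\tE}\cong F\otimes_RQ$ as right modules. Now use
Lemma~\ref{lem:CE}(b),(c) and the exactness of $F\otimes_R-$.
\end{proof}

Note that $\tF/\tF J=\Hom_C(\tE,C/J)=\Hom(Q,R)$. For $f\in F$, define
$\psi_f\in\Hom(W,R)=e_2\Hom(Q,R)$ by $\psi_f(a_1,a_2)=f(a')$.

\begin{lem}\label{lem:EF}
The following maps of $(R,R)$-bimodules are surjective:
\begin{align*}
EF&\to\gr_{11}(\tE\tF),& a\otimes f&\mapsto za\one\otimes\phi_f,\\
E&\to\gr_{12}(\tE\tF),& a&\mapsto za\one\otimes\phi_{e_2},\\
F&\to\gr_{21}(\tE\tF),& f&\mapsto\one\otimes\phi_f,\\
R\oplus EF&\to\gr_{22}(\tE\tF),&
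(r,\ a\otimes f)&\mapsto r\one\otimes\phi_{e_2}+(a,a)\otimes\psi_f.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:top} and \eqref{eq:topF}, the map
$a\otimes c\mapsto za\one\otimes\phi_c$ takes $E\otimes_Re_2C$ onto $e_1\tE\tF$.
Since $e_2Ce_1=F$ and $e_2C/e_2J=R$, this settles the first two cases.

By Lemma~\ref{lem:col}, $\tF e_1$ is generated by $e_1\tF e_1$. Hence
$\gr_{21}(\tE\tF)=Q\otimes_C\tF e_1$ is spanned by $Qe_1\otimes e_1\tF e_1$, which
is the third case.

Finally, $\gr_{22}(\tE\tF)=Q\otimes_C\Hom(Q,R)$. Modulo $J$, the first factor
consists of the elements $(a,a)$, by Lemma~\ref{lem:CE}(c). The second factor
consists modulo $J$ of the $\psi_f$, by Proposition~\ref{prop:F} for $M=C/J$,
because $\psi_f\circ\kappa=f$. A tensor with a factor in $QJ$ or in $J\Hom(Q,R)$
lies in the span of $Qe_1\otimes e_1\Hom(Q,R)$, and this span is
$R\one\otimes\phi_{e_2}$.
\end{proof}

\subsection{Maps $\tilde\rho_\lambda$: formulas}

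\begin{prop}\label{prop:formulas}
On the generators of Lemma~\ref{lem:EF}, and in the coordinates of
Lemma~\ref{lem:FE}, we have:
\begin{itemize}
\item $\gr_{12}\tilde\sigma=\id_E$ and $\gr_{21}\tilde\sigma=\id_F$.
\item On $\gr_{11}$:
\[
\tilde\sigma=\begin{pmatrix}\ve_0\\\sigma\end{pmatrix},\qquad
\tilde\ve_i=\ve_{i+1},\qquad
\tilde\eta_0=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\tilde\eta_{i+1}=\begin{pmatrix}0\\\eta_i\end{pmatrix}\qquad(i\ge0).
\]
\item On $\gr_{22}$:
\[
\tilde\sigma=(\eta_0,\ \sigma),\quad
\tilde\eta_i=-\eta_{i+1},\quad
\tilde\ve_0=(1,\ 0),\quad
\tilde\ve_{i+1}=(0,\ -\ve_i)\qquad(i\ge0).
\]
\end{itemize}
\end{prop}

\begin{proof}
As in \eqref{eq:sigma}, for $u\in\tE$ and $\phi\in\tF$ we have
\[
\tilde\sigma(u\otimes\phi)=\tE\phi\circ\ttau(\_\otimes u),\qquad
\tilde\ve_i(u\otimes\phi)=\phi(\tz^iu),\qquad \tilde\eta_i(1)=\tz^i,
\]
where $\tE\phi(v\otimes u)=v\,\phi(u)$. For $a\in E$ put
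$g_a=(a,a,\tau z_1(\_\otimes a))\in G_2$.

\emph{The top row of $\tilde\sigma$.} By \eqref{eq:p2},
$\one\otimes za\one=(za,0,\_\otimes za)\otimes\one$. By \eqref{eq:tau}, $\ttau$
sends this to $g_a\otimes\one$. Therefore
\[
\tilde\sigma(za\one\otimes\phi_c)(\one)=g_a\,c.
\]
For $c=e_2$ we get $q(g_a)=a$, which gives $\gr_{12}\tilde\sigma$. For $c=f\in F$,
formula \eqref{eq:p3} and $\tau z_1=1+z_2\tau$ give
\[
g_af=\bigl(f(a),\ \_\,f(a)+z\circ\sigma(a\otimes f)\bigr).
\]
Its coordinates $(\theta,\varphi_1)$ are $\ve(a\otimes f)$ and $\sigma(a\otimes f)$,
which gives $\gr_{11}\tilde\sigma$.

\emph{The bottom row of $\tilde\sigma$.} Let $b\in E$, and lift $\kappa(b)$ to an
element $v=(0,-zb,\xi)$ of $G_2$. By \eqref{eq:tau},
$\ttau(v\otimes\one)=(b,b,\tau\xi)\otimes\one$. So in $Q$ we have
\[
\tilde\sigma(\one\otimes\phi_c)(v)=(b,b)\,c.
\]
For $c=f$ this is $f(b)$, which gives $\gr_{21}\tilde\sigma$. For $c=e_2$ its image
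under $q$ is $b$, which gives the entry $\eta_0$ of $\gr_{22}\tilde\sigma$.

For the remaining entry, lift $(a,a)$ to $g_a$ and lift $\psi_f$ to
$\phi\in e_2\tF e_2$. On $G_3=e_2\tE\otimes_C\tE e_2$ we have
\begin{equation}\label{eq:qphi}
q\circ\tE\phi\,(w_1,w_2,w_3,\chi)=Ef(w''),\qquad\text{where }w_2-w_3=z_1w''.
\end{equation}
Indeed, $G_3$ is spanned by the tensors \eqref{eq:p5} and \eqref{eq:p6}. On the
former, both sides equal $a_2f(z^{-1}(b_1-b_2))$ by \eqref{eq:p4}. On the latter,
both sides vanish by \eqref{eq:p2}. Now put $w=b\otimes a$. By \eqref{eq:p5} and
\eqref{eq:tau}, omitting the last components,
\[
v\otimes g_a=(0,\,-z_2w,\,-z_2w),\qquad
\ttau(v\otimes g_a)=(w,\,w,\,-\tau z_2w).
\]
For this last element, $w_2-w_3=(1+\tau z_2)w=z_1\tau w$. So \eqref{eq:qphi} yields
\[
q\bigl(\tilde\sigma(g_a\otimes\phi)(v)\bigr)=Ef\circ\tau(b\otimes a)
=\sigma(a\otimes f)(b).
\]

\emph{The maps $\tilde\ve_i$ and $\tilde\eta_i$.} On $\gr_{11}$, the formulas follow
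from $\phi_f(\tz^i(za\one))=f(z^{i+1}a)$, from $\one=(1,\id_E)$, and from
$\tz^{i+1}\one=(0,z\cdot z^i)$. For $\gr_{22}$, formula \eqref{eq:z} gives, in $Q$,
\[
\tz\one=0,\qquad \tz^{i+1}(a,a)=\kappa(-z^ia),\qquad
q\,\tz^i\kappa(b)=-z^{i+1}b.
\]
Together with $\psi_f(a,a)=0$ and $\psi_f\circ\kappa=f$, these are the stated
formulas.
\end{proof}

\subsection{Maps $\tilde\rho_\lambda$: isomorphisms}

\begin{prop}\label{prop:rho}
If $\rho_{\lambda+1}$ and $\rho_{\lambda-1}$ are invertible, then so is
$\tilde\rho_\lambda$.
\end{prop}

\begin{proof}
The target of $\tilde\rho_\lambda$ is filtered, by Lemmas~\ref{lem:CE}(a)
and~\ref{lem:FE}. By Lemma~\ref{lem:five} it suffices to show that each
$\gr_{ij}\tilde\rho_\lambda$ is bijective. We may precompose with the surjections of
Lemma~\ref{lem:EF}, since a map is bijective if its composite with a surjection is.
The idempotent $\tilde1_\lambda$ acts on the right as $1_{\lambda+1}$ on the first
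column of graded pieces, and as $1_{\lambda-1}$ on the second. We now read off the
composites from Proposition~\ref{prop:formulas}.

\begin{itemize}
\item Off the diagonal $\gr C$ vanishes. So only $\tilde\sigma$ contributes there,
and it gives identity maps.

\item On $\gr_{11}$ we obtain, for $\lambda\ge0$ and for $\lambda<0$ respectively,
\[
(\ve_0,\sigma,\ve_1,\dots,\ve_\lambda)^T
\qquad\text{and}\qquad
\begin{pmatrix}\ve_0&1&0&\cdots&0\\
\sigma&0&\eta_0&\cdots&\eta_{-\lambda-2}\end{pmatrix}.
\]
After reordering, the first is $\rho_{\lambda+1}$. The second is block triangular,
with diagonal blocks $1$ and $\rho_{\lambda+1}$.

\item On $\gr_{22}$ we obtain, for $\lambda\le0$ and for $\lambda>0$ respectively,
\[
(\eta_0,\sigma,-\eta_1,\dots,-\eta_{-\lambda})
\qquad\text{and}\qquad
\begin{pmatrix}\eta_0&1&0&\cdots&0\\
\sigma&0&-\ve_0&\cdots&-\ve_{\lambda-2}\end{pmatrix}^{T}.
\]
After reordering and changing the signs of some summands, the first is
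$\rho_{\lambda-1}$. The second is block triangular, with diagonal blocks $1$ and
$\rho_{\lambda-1}$.
\end{itemize}
All four maps are therefore bijective.
\end{proof}

The three conclusions of the main theorem are Lemma~\ref{lem:proj},
Corollary~\ref{cor:nil} and Proposition~\ref{prop:rho}. By \S\ref{ss:reps}, they say
that $\mathcal{L}(1)\ootimes\mathcal{V}$ is an integrable $2$-representation of
$\mathcal{U}$. \qed

\begin{thebibliography}{CPS}

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric
groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008),
245--298.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying
endomorphism algebras}, Mem. Amer. Math. Soc. \textbf{124} (1996), no.~591.

\bibitem[CF]{CF} L.~Crane and I.~Frenkel, \emph{Four-dimensional topological quantum
field theory, Hopf categories, and the canonical bases}, J. Math. Phys. \textbf{35}
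(1994), 5136--5154.

\bibitem[ER]{ER} M.~Ebert and R.~Rouquier, \emph{Higher tensor product for
$\mathfrak{sl}_2$ and Webster algebras}, preprint (2025).

\bibitem[La]{La} A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(2)$},
Adv. Math. \textbf{225} (2010), 3327--3424.

\bibitem[LW]{LW} I.~Losev and B.~Webster, \emph{On uniqueness of tensor products of
irreducible categorifications}, Selecta Math. \textbf{21} (2015), 345--377;
arXiv:1303.1336.

\bibitem[M1]{M1} M.~McMillan, \emph{A tensor $2$-product of $2$-representations of
$\mathfrak{sl}_2^+$}, arXiv:2209.06782. Statement numbers are those quoted in
\cite{M2}.

\bibitem[M2]{M2} M.~McMillan, \emph{Tensor $2$-product for $\mathfrak{sl}_2$:
extensions to the negative half}, arXiv:2303.17115.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{$2$-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[We]{We} B.~Webster, \emph{Knot invariants and higher representation
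theory}, Mem. Amer. Math. Soc. \textbf{250} (2017), no.~1191.

\end{thebibliography}

\end{document}
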